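\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\pn}{\operatorname{pn}}
\newcommand{\qn}{\operatorname{qn}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}

\title{Large Page Number Forces Every Minor\\ of Nearly Linear Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The local and union page numbers of a graph are determined, up to constant factors, by its density. The classical page number is not. We ask what structure a graph of large page number must contain.

We prove that every $n$-vertex graph of page number $p$ contains every graph with at most $cp/\log^{12}n$ vertices and edges as a minor, where $c>0$ is an absolute constant. If the maximum degree is $\Delta$, the same holds up to size $cp^2/(\Delta\log^{14}n)$, and for induced minors up to size $cp^2/(\Delta^2\log^{14}n)$. The exponent of $p$ is best possible in all three statements, and all three also hold for the queue number.

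The proofs do not use the Graph Minor Structure Theorem. They rest on an approximate circle packing theorem: every $H$-minor-free graph is a subgraph of an intersection graph of squares in which each point of the plane is covered $O((|V(H)|+|E(H)|)\log^{10}n)$ times.
\end{abstract}

\section{Introduction}

Let $\prec$ be a linear ordering of the vertices of a graph $G=(V,E)$. Two edges $uv$ and $xy$ \emph{cross} if $u\prec x\prec v\prec y$, and they \emph{nest} if $u\prec x\prec y\prec v$. A \emph{book embedding} consists of such an ordering and a partition of $E$ into \emph{pages}, none of which contains two crossing edges. The \emph{page number} $\pn(G)$ is the least number of pages in a book embedding of $G$. Forbidding nested edges instead of crossing edges gives the \emph{queue number} $\qn(G)$.

Upper bounds on the page number have been studied since the work of Bernhart and Kainen~\cite{BK}. Four pages suffice for planar graphs~\cite{Yan}, and $k+1$ pages for graphs of tree-width $k$~\cite{GH}. Malitz proved that $O(\sqrt m)$ pages suffice for graphs with $m$ edges~\cite{MalE}, and $O(\sqrt g)$ pages for graphs of genus $g\geq1$~\cite{MalG}. Each of these hypotheses excludes a minor. In this paper we bound the page number in terms of an arbitrary excluded minor $H$.

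We call $|H|=|V(H)|+|E(H)|$ the \emph{size} of $H$. Throughout, $G$ has $n\geq2$ vertices and maximum degree $\Delta\geq 1$. Logarithms are binary, and all constants in $O(\cdot)$ are absolute.

\medskip\noindent
\textbf{Square Representations.}\;
A \emph{square representation} of $G$ assigns to every vertex $v$ a closed axis-parallel square $Q_v\subseteq\mathbb R^2$, such that for every edge $uv$ one of $Q_u,Q_v$ contains the center of the other. In particular, $G$ is a subgraph of the intersection graph of the squares. The \emph{ply} of the representation is the largest number of squares with a common point. These representations will be our link between minors and book embeddings.

\medskip\noindent
\textbf{Motivation.}\;
Merker and Ueckerdt~\cite{MU} introduced the \emph{local page number} $\pn_\ell(G)$. This is the least $k$ for which $G$ has a book embedding with every vertex incident to at most $k$ pages. They showed that
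\begin{equation}\label{eq:mad}
 \operatorname{mad}(G)/4\;\leq\;\pn_\ell(G)\;\leq\;\operatorname{mad}(G)/2+2,
\end{equation}
where $\operatorname{mad}$ is the maximum average degree, and they proved similar bounds for the union page number. In contrast, for each fixed $\Delta\geq3$ there are $\Delta$-regular graphs with
\begin{equation}\label{eq:malitz}
 \pn(G)=\Omega\bigl(n^{1/2-1/\Delta}\bigr),
\end{equation}
as shown by Malitz~\cite{MalE}. Merker and Ueckerdt attribute this difference to the global structure of the graph. We would like to know what this structure is, and how much of it a given page number forces.

Blankenship~\cite{Bla} gave a qualitative answer: there is a function $f$ such that $\pn(G)>f(H)$ forces $H$ as a minor. The same is true for the queue number~\cite{DJMMUW}. Both proofs use the Graph Minor Structure Theorem, for which the best known bounds are polynomials of very high degree~\cite{GSW}. The known bounds with a good dependence on $H$ are instead polynomial in $n$. For example, $K_t$-minor-free graphs have separators of size $O(t\sqrt n)$~\cite{CLS}, and hence tree-width and page number $O(t\sqrt n)$. Layered separators give bounds logarithmic in $n$~\cite{DF}, but these do not cover all minor-closed classes.

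\subsection{Our Contribution}

Our main result is linear in the size of $H$ and polylogarithmic in $n$.

\begin{theorem}\label{thm:minor}
If $G$ has no $H$-minor, then $\pn(G)$ and $\qn(G)$ are both
\[
 O\bigl(|H|\log^{12}n\bigr)\qquad\text{and}\qquad
 O\bigl(\sqrt{|H|\,\Delta}\,\log^{7}n\bigr).
\]
\end{theorem}

The complete graph on $|V(H)|-1$ vertices has no $H$-minor, and its page number is linear in $|V(H)|$. So the first bound is tight up to the logarithmic factor for all $H$ of bounded average degree. The graphs in~\eqref{eq:malitz} exclude every $H$ with more than $\Delta n/2$ edges. Taking $\Delta$ to be a large constant shows that the exponent $1/2$ of $|H|$ in the second bound cannot be lowered, even if $H$ is complete.

For $K_t$-minor-free graphs we get $O(t^2\log^{12}n)$ pages in general, and $O(t\log^7n)$ pages if the degree is bounded. Graphs with $m$ edges exclude a clique of order $O(\sqrt m)$, and graphs of genus $g\geq1$ exclude one of order $O(\sqrt g)$. Thus, for bounded degree and up to logarithmic factors, both theorems of Malitz follow from the excluded clique alone. For fixed $H$ and growing $n$, Blankenship's constant bound remains stronger than ours. The gain in Theorem~\ref{thm:minor} is in the dependence on $H$.

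The method is not restricted to minor-closed classes. Recall that an \emph{induced minor} is obtained by deleting vertices and contracting edges.

\begin{theorem}\label{thm:induced}
If $H$ is not an induced minor of $G$, then $\pn(G)$ and $\qn(G)$ are $O(\Delta\sqrt{|H|}\log^7n)$. In particular, if $G$ is also regular, then
\[
 \pn_\ell(G)\;\leq\;\pn(G)\;\leq\;\pn_\ell(G)\cdot O\bigl(\sqrt{|H|}\,\log^7n\bigr).
\]
\end{theorem}

The exponent of $|H|$ is again optimal by~\eqref{eq:malitz}, and that of $\Delta$ is optimal by the example of $K_{\Delta+1}$. The separation of $\pn$ from $\pn_\ell$ in~\cite{MU} uses regular graphs. Theorem~\ref{thm:induced} shows what every such example contains: if $\pn(G)/\pn_\ell(G)=x$, then all graphs of size at most $cx^2/\log^{14}n$ are induced minors of $G$.

Behind both theorems is a geometric statement, which one may view as an approximate version of Koebe's circle packing theorem for minor-free graphs.

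\begin{theorem}\label{thm:squares}
If $G$ has no $H$-minor, then $G$ has a square representation of ply $O(|H|\log^{10}n)$.
\end{theorem}

Intersection graphs of squares of ply $k$ have balanced separators of size $O(\sqrt{kn})$~\cite{SW}. So a cubic expander with slightly fewer edges than $H$ needs ply $\Omega(|E(H)|)$.

The proof has three steps. In Section~\ref{sec:growth} we find vertex weights under which $G$ has quadratic area growth. In Section~\ref{sec:squares} we map the weighted graph randomly to the plane. In Section~\ref{sec:books} we read off the spine ordering from a quadtree. Earlier ideas are credited where they are used. We have not tried to optimize the powers of $\log n$.

\section{Weights of Quadratic Growth}\label{sec:growth}

Components can be treated separately in all our theorems, so from now on $G$ is connected. Put $L=\lceil\log n\rceil+1$, and note that $L\leq n$ and $2^{-L}\leq 1/(2n)$.

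A \emph{weighting} is a map $\rho\colon V\to\mathbb R_{\geq0}$, and we write $\|\rho\|^2=\sum_v\rho(v)^2$. The \emph{$\rho$-length} of a path is the sum of the weights of all its vertices, including its ends. Let $d_\rho(u,v)$ be the least $\rho$-length of a $u$--$v$ path, and let
\[
 B_\rho(v,r)=\{u\in V: d_\rho(v,u)\leq r\}.
\]
The function $d_\rho$ is symmetric and satisfies the triangle inequality, but $d_\rho(v,v)=\rho(v)$ need not vanish. Increasing the weights can only shrink the balls.

Let $\kappa=\kappa(G)$ be the least number with the following property. For every probability distribution $\mu$ on $V$ there is a weighting $\rho$ with
\[
 \|\rho\|^2\leq\kappa\qquad\text{and}\qquad \sum_{u,v\in V}\mu(u)\mu(v)\,d_\rho(u,v)\geq1 .
\]
A point mass shows that $\kappa\geq1$, and the weighting $\rho\equiv1$ shows that $\kappa\leq n$.

The excluded minor is used only in the next lemma. It combines the duality between weights and flows of Biswal, Lee and Rao~\cite{BLR} with the sampling argument of Korhonen and Lokshtanov~\cite{KL}. Kolbe and Spalding-Jamieson~\cite{KS} use the same combination for clique minors. We include a proof of the version we need.

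\begin{lemma}\label{lem:kappa}
If $H$ is not a minor of $G$, then $\kappa\leq120|H|$. If $H$ is not an induced minor of $G$, then $\kappa\leq120|H|(\Delta+1)$.
\end{lemma}
\begin{proof}
In the first case put $b=1$, and say that two vertex sets \emph{conflict} if they intersect. In the second case put $b=\Delta+1$, and say that they conflict if they intersect or are joined by an edge.

Fix $\mu$. A \emph{routing} specifies, for each ordered pair $(u,v)$ of vertices, a probability distribution on the $u$--$v$ paths. It defines a random path: draw $u$ and $v$ independently from $\mu$, and then draw a $u$--$v$ path. The \emph{load} $c(x)$ is the probability that this path contains $x$. The load vectors of all routings form a compact convex set. Choose a routing for which $\|c\|$ is minimum. Then $\langle c,c'\rangle\geq\|c\|^2$ for every load vector $c'$. Taking for $c'$ the load of a routing along $c$-shortest paths, we get
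\[
 \sum_{u,v}\mu(u)\mu(v)\,d_c(u,v)=\langle c,c'\rangle\geq\|c\|^2 .
\]
So $\rho=c/\|c\|^2$ has average distance at least $1$, and $\|\rho\|^2=1/\|c\|^2$. It remains to show that $b\|c\|^2>1/(120|H|)$.

Suppose otherwise. Two independent random paths conflict with probability at most $\sum c(x)c(y)$, where the sum is over all ordered pairs of conflicting vertices. As $2c(x)c(y)\leq c(x)^2+c(y)^2$, this is at most $b\|c\|^2\leq1/(120|H|)$.

Build an auxiliary graph $F$ as follows. For each $a\in V(H)$ take a path $T_a$ on $\deg_H(a)+2$ vertices. For each $aa'\in E(H)$ add an edge between $T_a$ and $T_{a'}$, so that the added edges form a matching. Then $F$ has maximum degree at most $3$ and at most $3|H|$ edges. Map the vertices of $F$ to independent samples from $\mu$. Then map each edge of $F$, independently, to a path between the images of its ends drawn from the routing.

For each pair of vertex-disjoint edges $e,e'$ of $F$, consider the event that their paths conflict. These two paths are independent, so the event has probability at most $1/(120|H|)$. At most $10$ edges of $F$ share a vertex with $e$ or $e'$. Hence the event is mutually independent of all but at most $30|H|$ of the other events. The Lov\'asz Local Lemma~\cite{EL} states that events of probability at most $p$ and dependency at most $D$ can all be avoided if $4pD\leq1$. So there is an outcome in which the paths of vertex-disjoint edges never conflict.

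Let $W_a$ be the union of the paths of the edges of $T_a$, and let $P_{aa'}$ be the path of the added edge for $aa'$. Each $W_a$ is connected. Among all these sets, the only conflicts are those of $P_{aa'}$ with $W_a$ and $W_{a'}$. Shorten each $P_{aa'}$ to a minimal $W_a$--$W_{a'}$ path and add its interior to one of these two sets. This gives the branch sets of an $H$-minor, which is induced in the second case. This is a contradiction.
\qed\end{proof}

We now pass from large average distance to small balls at every scale. For the counting measure, bounds of this kind go back to Kelner, Lee, Price and Teng~\cite{KLPT} and to Lee~\cite{Lee}. We need arbitrary measures and give a direct greedy argument.

\begin{lemma}\label{lem:measure}
For every measure $\mu$ on $V$ of total mass at most $1$ there is a weighting $\sigma$ such that $\|\sigma\|^2\leq288\kappa L$ and
\[
 \mu(B_\sigma(v,r))\leq4r^2\qquad\text{for all $v\in V$ and $r\geq2^{-L}$.}
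\]
\end{lemma}
\begin{proof}
Start with $\sigma\equiv0$. In stage $j=1,\dots,L$ we put $r=2^{-j}$ and increase $\sigma$ until every ball of radius $r$ has measure at most $r^2$. We show that each stage adds at most $288\kappa$ to $\|\sigma\|^2$. The lemma then follows by rounding radii up to powers of two.

At the start of the stage, all balls of radius $2r$ have measure at most $4r^2$. Hence the potential
\[
 \Phi=\sum_{x,y\,:\,d_\sigma(x,y)\leq2r}\mu(x)\mu(y)
\]
is at most $4r^2$. Suppose that some ball $B$ of radius $r$ has $\mu(B)>r^2$. Draw $x$ and $y$ independently from $\mu$ conditioned on $B$. By the definition of $\kappa$, there is a weighting $\tau$ with $\|\tau\|^2\leq\kappa$ and $\Ex\,d_\tau(x,y)\geq1$. Since
\[
 \int_0^\infty\min\Bigl\{1,\frac1{8R^2}\Bigr\}\,dR=\frac1{\sqrt2}<1,
\]
there is an $R>0$ with $\Pr[d_\tau(x,y)\geq R]\geq1/(8R^2)$. Replace $\sigma$ by the pointwise maximum of $\sigma$ and $3r\tau/R$.

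Before this step, all pairs in $B\times B$ had distance at most $2r$. Afterwards, those with $d_\tau\geq R$ have distance at least $3r$. So $\Phi$ drops by at least $r^4/(8R^2)$. On the other hand, $\|\sigma\|^2$ grows by at most $9r^2\kappa/R^2$, which is at most $72\kappa/r^2$ times the drop of $\Phi$. Every step removes a pair from the sum defining $\Phi$, so the stage terminates. In total it adds at most $(72\kappa/r^2)\cdot4r^2=288\kappa$ to $\|\sigma\|^2$.
\qed\end{proof}

The square of $v$ will have side length proportional to $\rho(v)$. So the measure that we have to control is the area $\rho^2$, which depends on the weighting itself. Call a weighting $\rho$ \emph{$K$-quadratic} if $1\leq\rho(v)\leq n^7$ for all $v$, and
\begin{equation}\label{eq:quadratic}
 \sum_{u\in B_\rho(v,r)}\rho(u)^2\leq Kr^2\qquad\text{for all $v\in V$ and $r>0$.}
\end{equation}
Taking $r=\rho(v)$ shows that $K\geq1$. We obtain such a weighting from a sequence of weightings, each of which spreads out the area of the previous one.

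\begin{lemma}\label{lem:quadratic}
The graph $G$ has a $K$-quadratic weighting with $K=O(\kappa L^2)$.
\end{lemma}
\begin{proof}
Let $M=288\kappa L$ and $\sigma_0\equiv n^{-1/2}$. For $i=0,\dots,L-1$, let $\sigma_{i+1}$ be the weighting that Lemma~\ref{lem:measure} gives for the measure $\sigma_i^2/M$. By induction $\|\sigma_i\|^2\leq M$, so this measure has mass at most $1$. Define $\rho$ by
\[
 \rho(v)^2=\sum_{i=0}^{L}2^{-i}\sigma_i(v)^2 .
\]
As $\rho\geq n^{-1/2}$, balls of radius less than $n^{-1/2}$ are empty. So let $r\geq n^{-1/2}$ and $B=B_\rho(v,r)$. For $i<L$ we have $\sigma_{i+1}\leq2^{(i+1)/2}\rho$, and hence $B\subseteq B_{\sigma_{i+1}}(v,2^{(i+1)/2}r)$. This gives
\[
 2^{-i}\sum_{u\in B}\sigma_i(u)^2\leq2^{-i}\cdot M\cdot4\cdot2^{i+1}r^2=8Mr^2 .
\]
The term $i=L$ contributes at most $2^{-L}M\leq Mr^2$. So~\eqref{eq:quadratic} holds with $K=9LM$.

Condition~\eqref{eq:quadratic} is invariant under scaling $\rho$. After multiplying $\rho$ by $\sqrt n$, all weights lie between $1$ and $\sqrt{2Mn}\leq24n^{3/2}\leq n^7$.
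\qed\end{proof}

\section{Square Representations of Small Ply}\label{sec:squares}

In this section we prove Theorem~\ref{thm:squares}. We first recall the sparse covers of Awerbuch and Peleg~\cite{AP}, together with their short proof.

\begin{lemma}\label{lem:cover}
For every metric space on $n$ points and every $\delta>0$ there is a family of subsets such that
\begin{itemize}
 \item every set has diameter less than $4L\delta$,
 \item every point lies in at most $L$ sets, and
 \item every closed ball of radius $\delta$ is contained in some set.
\end{itemize}
\end{lemma}
\begin{proof}
Write $N(x,r)$ for the closed ball. We work in rounds. At the start of a round, let $W$ be the set of points whose $\delta$-ball is not yet contained in a set of the family. While $W\neq\emptyset$, pick $x\in W$ and take the least $i\geq0$ with
\[
 |W\cap N(x,2(i+1)\delta)|\leq2\,|W\cap N(x,2i\delta)| .
\]
Then $i\leq\log n\leq L-1$. Call $W\cap N(x,2i\delta)$ a \emph{core}, add its closed $\delta$-neighborhood to the family, and remove $N(x,2(i+1)\delta)$ from $W$.

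Each added set has diameter at most $(4i+2)\delta<4L\delta$. The cores of one round are at distance more than $2\delta$ from each other, so the sets added in that round are disjoint. The cores contain at least half of the initial set $W$, so $L$ rounds suffice.
\qed\end{proof}

We choose the centers of the squares by a random Lipschitz map. The method is that of Feige's volume-respecting embeddings~\cite{Fei}, built from decompositions as by Rao~\cite{Rao}. Vempala~\cite{Vem} used such embeddings for layouts in the plane. Here the squares have very different sizes, and~\eqref{eq:quadratic} is the condition that makes the moment computation work.

\begin{lemma}\label{lem:squares}
If $G$ has a $K$-quadratic weighting, then $G$ has a square representation of ply $O(KL^8)$. Moreover, all squares have side length at least $1$ and lie in $(0,2^J)^2$ for an integer $J=O(L)$.
\end{lemma}
\begin{proof}
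Let $\rho$ be the weighting and $d=d_\rho$. All values of $d$ lie in $[1,n^8]\subseteq[1,2^{8L})$. Fix $x\in V$. By~\eqref{eq:quadratic}, the vertices $u$ with $2^j\leq d(x,u)<2^{j+1}$ contribute at most $4K$ to the following sum, so
\begin{equation}\label{eq:shells}
 \sum_{u\in V}\frac{\rho(u)^2}{d(x,u)^2}\leq32KL .
\end{equation}

Regard $V$ as a metric space in which distinct vertices have distance $d$. For $0\leq j<8L$, let $\mathcal C_j$ be the family from Lemma~\ref{lem:cover} for $\delta_j=2^j/(4L)$. Its sets have diameter less than $2^j$. We treat members of different families as distinct. For $C\in\mathcal C_j$ define
\[
 g_C(v)=\min\{\delta_j,\operatorname{dist}(v,V\setminus C)\},
\]
where the distance to the empty set is infinite. This function is $1$-Lipschitz and vanishes outside $C$. It equals $\delta_j$ at $v$ if $C$ contains the $\delta_j$-ball around $v$. Let
\[
 f=\sum_{j}\sum_{C\in\mathcal C_j}\xi_C\,g_C,
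\]
where the $\xi_C$ are independent and uniform in $[0,1]$. Each vertex lies in at most $8L^2$ of the sets. Hence, for every outcome,
\begin{equation}\label{eq:lipschitz}
 |f(u)-f(v)|\leq16L^2\,d(u,v).
\end{equation}

Let $f'$ be an independent copy of $f$. Let $Q_v$ be the square with center $(f(v),f'(v))$ and side length $64L^2\rho(v)$. If $uv$ is an edge with $\rho(u)\geq\rho(v)$, then $d(u,v)\leq2\rho(u)$, so $Q_u$ contains the center of $Q_v$ by~\eqref{eq:lipschitz}. Thus we have a square representation. All side lengths and all distances between centers are $n^{O(1)}$, so a translation gives the last statement of the lemma.

It remains to bound the ply. Fix a vertex $u_0$, and let $S$ be the random set of all $u\neq u_0$ with $\rho(u)\geq\rho(u_0)$ and $Q_u\cap Q_{u_0}\neq\emptyset$.

\begin{claim}
Let $u_1,\dots,u_L$ be distinct vertices other than $u_0$, and let $D_k=\min_{0\leq i<k}d(u_i,u_k)$. Then
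\[
 \Pr[u_1,\dots,u_L\in S]\leq\prod_{k=1}^{L}\Bigl(\frac{2^{10}L^3\rho(u_k)}{D_k}\Bigr)^{2}.
\]
\end{claim}

To see this, note that $u_k\in S$ implies
\begin{equation}\label{eq:close}
 |f(u_k)-f(u_0)|\leq64L^2\rho(u_k),
\end{equation}
and the same inequality for $f'$. For each $k$ choose $j$ with $2^j\leq D_k<2^{j+1}$, and a set $C_k\in\mathcal C_j$ containing the $\delta_j$-ball around $u_k$. This set has diameter less than $D_k$, so it contains none of $u_0,\dots,u_{k-1}$. In particular, $C_1,\dots,C_L$ are distinct.

Fix all coefficients other than $\xi_{C_1},\dots,\xi_{C_L}$, and reveal these in order. The difference $f(u_k)-f(u_0)$ does not depend on $\xi_{C_l}$ for $l>k$. It is an affine function of $\xi_{C_k}$ with slope $\delta_j>D_k/(8L)$. So, whatever the earlier coefficients are, \eqref{eq:close} holds with probability at most $128L^2\rho(u_k)\cdot8L/D_k$. Multiplying over $k$ and over the two independent coordinates proves the claim.

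\smallskip
Put $A=2^{25}KL^7$. For fixed $u_0,\dots,u_{k-1}$ we have $D_k^{-2}\leq\sum_{i<k}d(u_i,u_k)^{-2}$. Hence, by~\eqref{eq:shells}, the sum of the $k$-th factor in the claim over all choices of $u_k$ is at most $kA$. Summing over $u_L,u_{L-1},\dots,u_1$ in this order, we find that the expected number of ordered $L$-tuples of distinct elements of $S$ is at most $L!\,A^L$. That is,
\[
 \Ex\binom{|S|}{L}\leq A^L .
\]
If $|S|\geq2AL$, then $\binom{|S|}{L}\geq(|S|/L)^L\geq(2A)^L$. By Markov's inequality, this happens with probability at most $2^{-L}<1/n$. So there is an outcome with $|S|<2AL$ for every choice of $u_0$.

Now consider the squares containing a given point, and let $Q_{u_0}$ be a smallest one. All the others belong to vertices in $S$. So the ply is at most $2AL+1=O(KL^8)$.
\qed\end{proof}

Lemmas~\ref{lem:quadratic} and~\ref{lem:squares} give a square representation of ply $O(\kappa L^{10})$. Together with Lemma~\ref{lem:kappa}, this proves Theorem~\ref{thm:squares}.

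\section{From Squares to Book Embeddings}\label{sec:books}

An \emph{addressing} of $G$ assigns a possibly empty binary word $a(v)$ to every vertex, subject to the following condition. For every edge $uv$, the words $a(u)$ and $a(v)$ differ in at most one of the positions at which both are defined. The \emph{length} of the addressing is the maximum length of a word. Its \emph{width} is the maximum number of vertices that receive the same word.

The next lemma is where we need the squares to lie in dimension two: a square that avoids all points of a grid meets at most one line of that grid.

\begin{lemma}\label{lem:address}
Suppose that $G$ has a square representation of ply $k$ whose squares have side length at least $1$ and lie in $(0,2^J)^2$. Then $G$ has an addressing of length at most $2J$ and width at most $9k$.
\end{lemma}
\begin{proof}
Consider the nested grids $\Gamma_j=(2^{J-j}\mathbb Z)^2$ for $0\leq j\leq J$. Every square avoids $\Gamma_0$ and meets $\Gamma_J$. Let $j(v)$ be the largest $j$ with $Q_v\cap\Gamma_j=\emptyset$.

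For $1\leq j\leq J$, the \emph{lines of level $j$} are the vertical and horizontal lines whose coordinate is an odd multiple of $2^{J-j}$ between $0$ and $2^J$. We encode a point $(x,y)\in(0,2^J)^2$ by $2J$ bits. Bit $2j-1$ is the parity of the number of vertical lines of level $j$ with coordinate at most $x$. Bit $2j$ is the parity of the number of horizontal lines of level $j$ with coordinate at most $y$. Every cell of $\Gamma_{j-1}$ is cut by exactly one vertical and one horizontal line of level $j$. So, by induction, the first $2j$ bits determine the half-open cell of $\Gamma_j$ that contains the point. Let $a(v)$ consist of the first $2j(v)$ bits of the center of $Q_v$.

Let $uv$ be an edge, say with both centers in $Q_u$, and let $j=\min\{j(u),j(v)\}$. We claim that $Q_u$ meets at most one line of level at most $j$. If it met a vertical and a horizontal one, it would contain their common point, which lies in $\Gamma_j$. If it met two parallel ones, it would have side length at least $2^{J-j}$ and again contain a point of $\Gamma_j$. So at most one such line separates the two centers, and their first $2j$ bits differ in at most one position.

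Finally, consider the vertices $v$ with a given address of length $2j$. Their centers lie in one cell of $\Gamma_j$. Each $Q_v$ meets $\Gamma_{j+1}$. Hence it contains the point of $\Gamma_{j+1}$ obtained by rounding both coordinates of its center to the nearest grid values. This is one of the nine points of $\Gamma_{j+1}$ in the closed cell. So there are at most $9k$ such vertices.
\qed\end{proof}

We order the vertices along the reflected Gray code, as in the classical book embedding of the hypercube~\cite{BK,CLR}. The square root in the second bound below comes from Malitz's idea of permuting vertices at random~\cite{MalE}.

\begin{lemma}\label{lem:layout}
If $G$ has an addressing of length at most $q$, where $q\geq1$, and width at most $w$, then $\pn(G)$ and $\qn(G)$ are both
\[
 O(q^2w)\qquad\text{and}\qquad O\bigl(q(q+L)(\sqrt{w\Delta}+L)\bigr).
\]
\end{lemma}
\begin{proof}
For a word $\alpha$, let $\pi(\alpha)$ be the word of the same length whose $i$-th bit is $\alpha_1+\dots+\alpha_i \bmod 2$. The map $\pi$ is a bijection that preserves the prefix relation. For a book embedding we sort the vertices lexicographically by $\pi(a(v))$. For a queue layout we sort them by $a(v)$. In both cases a word precedes its proper extensions.

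Let $V_\alpha$ be the set of vertices with address $\alpha$, and let $I_\alpha$ be the set of vertices whose address starts with $\alpha$. Then $I_\alpha$ is an interval of the ordering, and it begins with $V_\alpha$. The order within each $V_\alpha$ is arbitrary for now.

Name the ends of each edge $uv$ so that $a(u)$ is not longer than $a(v)$. Let $\alpha=a(u)$ have length $j$, and let $\beta$ consist of the first $j$ bits of $a(v)$. The edge then joins $V_\alpha$ to $I_\beta$. If $\alpha=\beta$, its \emph{type} is $(j)$. Otherwise $\alpha$ and $\beta$ differ in exactly one position $i$, and its type is $(j,i,\alpha_i)$. There are $O(q^2)$ types. A \emph{bundle} consists of all edges with the same type and the same $\alpha$.

\begin{claim}
Edges from different bundles of one type do not cross in the first ordering, and do not nest in the second.
\end{claim}

Bundles of type $(j)$ lie in disjoint intervals $I_\alpha$. So consider a type $(j,i,\alpha_i)$ and the first ordering. Changing bit $i$ of $\alpha$ complements $\pi(\alpha)$ from position $i$ on. Hence
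\[
 \{\pi(\alpha),\pi(\beta)\}=\{\gamma0\eta,\ \gamma1\bar\eta\},
\]
where $\gamma$ has length $i-1$ and $\bar\eta$ is the bitwise complement of $\eta$. Different bundles of this type have different pairs $(\gamma,\eta)$ and $(\gamma',\eta')$. If $\gamma\neq\gamma'$, they lie in disjoint intervals. If $\gamma=\gamma'$ and $\eta<\eta'$, then
\[
 \gamma0\eta<\gamma0\eta'<\gamma1\bar\eta'<\gamma1\bar\eta,
\]
so their edges do not cross. In the second ordering we have $\{\alpha,\beta\}=\{\gamma0\eta,\gamma1\eta\}$ instead. The corresponding order is $\gamma0\eta<\gamma0\eta'<\gamma1\eta<\gamma1\eta'$, so the edges do not nest. This proves the claim.

\smallskip
Thus all bundles of one type can share their pages or queues. Each bundle is a union of at most $w$ stars with centers in $V_\alpha$. Edges of a star neither cross nor nest, which gives the first bound.

For the second bound, order the sets $V_\alpha$ independently and uniformly at random. Split each bundle into its \emph{inner part}, the edges with both ends in $V_\alpha$, and its \emph{outer part}, the remaining edges. Each part has at most $w\Delta$ edges, and fewer than $n^2$ parts are nonempty. Let $s=\lceil4\sqrt{w\Delta}\,\rceil+2L$, and consider $s$ pairwise disjoint edges in one part.

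In an outer part, the ends outside $V_\alpha$ all lie on one side of $V_\alpha$. Given their order, exactly one of the $s!$ orders of the ends in $V_\alpha$ makes the edges pairwise crossing. In an inner part, the edges form a uniformly random perfect matching on $2s$ positions. So they are pairwise crossing with probability $1/(2s-1)!!\leq1/s!$. In either case, the probability that a given part contains $s$ pairwise crossing edges is at most
\[
 \binom{w\Delta}{s}\frac1{s!}\leq\Bigl(\frac{e^2w\Delta}{s^2}\Bigr)^{s}\leq2^{-s}<n^{-2}.
\]
So we can choose the orders such that no part contains $s$ pairwise crossing edges.

Suppose that some edges of one part all pass over a common gap of the spine. On these edges, starting earlier and ending earlier defines a partial order, whose chains are the pairwise crossing sets. Its height is less than $s$, so the edges split into fewer than $s$ antichains, and each antichain is a page. This applies to every outer part. For an inner part, apply it to the edges over the middle gap of $V_\alpha$ and recurse on the two halves, which can share their pages. This uses at most $sL$ pages. Inner parts occur only in the $q+1$ types $(j)$, so we use $O(q^2s+qLs)$ pages in total.

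For queue layouts, the same probability estimate holds with nesting in place of crossing. Nesting is a partial order on every set of edges, so each part needs fewer than $s$ queues.
\qed\end{proof}

Lemmas~\ref{lem:quadratic}, \ref{lem:squares} and~\ref{lem:address} give an addressing with $q=O(L)$ and $w=O(\kappa L^{10})$. With Lemma~\ref{lem:layout} we obtain the following.

\begin{theorem}\label{thm:general}
For every connected graph $G$, both $\pn(G)$ and $\qn(G)$ are
\[
 O\bigl(\kappa(G)\log^{12}n\bigr)\qquad\text{and}\qquad O\bigl(\sqrt{\kappa(G)\,\Delta}\,\log^7n\bigr).
\]
\end{theorem}

Inserting the two bounds of Lemma~\ref{lem:kappa} proves Theorem~\ref{thm:minor} and the first statement of Theorem~\ref{thm:induced}. The second statement follows because a regular graph satisfies $\Delta\leq4\pn_\ell(G)$ by~\eqref{eq:mad}.

\medskip
The same lemmas apply to graphs whose usual metric already has quadratic growth. Suppose that every ball of radius $r\geq1$ has at most $Kr^2$ vertices. Then $\rho\equiv1$ is $K$-quadratic and $\Delta\leq K$. Lemmas~\ref{lem:squares}--\ref{lem:layout} now give the following.

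\begin{corollary}
If every ball of radius $r\geq1$ in $G$ has at most $Kr^2$ vertices, then $\pn(G)=O(K\log^6n)$.
\end{corollary}

No polylogarithmic bound holds for cubic growth. Indeed, the $n$-vertex strong product of three paths of equal length has page number $\Theta(n^{1/9})$~\cite{EHMNSW}.

\section{Conclusions and Open Problems}

We have determined, up to a polylogarithmic factor, the size up to which page number $p$ forces all minors. It is linear in $p$. For regular graphs, we have also shown that a large gap between the classical and the local page number forces all small induced minors. The following questions remain open.

\begin{itemize}
\item Can $\log n$ be replaced by $\log|H|$ in the page number bounds of Theorem~\ref{thm:minor}? Our proof pays for every scale of the weighted metric, and it gives no bound independent of $n$.

\item Let $k$ be the largest local page number of a minor of $G$. By~\eqref{eq:mad}, $G$ has no $K_{4k+2}$-minor, so
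\[
 \pn(G)=O\bigl(k^2\log^{12}n\bigr)\qquad\text{and}\qquad\pn(G)=O\bigl(k\sqrt\Delta\,\log^7n\bigr).
\]
Is $\pn(G)=O(k\log^{O(1)}n)$ without any assumption on the degrees? Such a bound cannot come from a smaller ply, since $K_t$-minor-free graphs may need ply $\Omega(t^2)$.

\item Can regularity be dropped from Theorem~\ref{thm:induced}? That is, is $\pn(G)/\pn_\ell(G)$ polylogarithmic in every class that excludes an induced minor? String graphs are a natural first case.
\end{itemize}

\end{document}
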